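\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Hyp}{\mathbb H^2}
\newcommand{\En}{\mathcal E}
\newcommand{\Co}{\mathcal C}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\dth}{d_{\mathrm{Th}}}
\newcommand{\eul}{|\chi(S)|}

\begin{document}

\title[Anti-de Sitter volume and $L^1$-energy]{On the optimal comparison between Anti-de Sitter volume and $L^1$-energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonsante, Seppi and Tamburelli proved that the volume of the convex core of a maximal globally hyperbolic Anti-de Sitter three-manifold is comparable, up to multiplicative and additive constants, to the least $L^1$-energy of a map between its two Mess parameters. We show that the volume equals one quarter of the energy up to an additive error, and we identify the best additive constants on both sides, in every genus. The upper bound is an asymptotic equality along almost every earthquake ray. The results hold for every orthogonally invariant norm on the differential. The upper constant is given by a variational problem on one ideal triangle, which we solve exactly for the $1$-Schatten norm.
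\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed oriented surface of genus at least $2$. Mess \cite{Mess} showed that the maximal globally hyperbolic Anti-de Sitter manifolds with Cauchy surface $S$ are parameterized by pairs $(h,h')$ of points of the Teichm\"uller space $\mathcal T(S)$. Like a quasi-Fuchsian manifold, the manifold $M_{h,h'}$ has a convex core $\Co(M_{h,h'})$, and it was asked in \cite[Question 4.1]{Q} how its volume depends on $h$ and $h'$.

Bonsante, Seppi and Tamburelli \cite{BST} gave a coarse answer. Denote by $\|L\|_p$ the $\ell^p$-norm of the singular values of a linear map $L$, and let $\En_2(h,h')$ be the infimum of the $L^1$-energy $\int_S\|df\|_2\,dA_h$ over all $C^1$ maps $f:(S,h)\to(S,h')$ homotopic to the identity. Their main theorem is
\begin{equation}\label{eq:BST}
\frac14\En_2(h,h')-\frac{\sqrt2}{2}\pi\eul\le\Vol(\Co(M_{h,h'}))\le\frac{\sqrt2}{2}\En_2(h,h')+\frac{\pi^2}{2}\eul ,
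\end{equation}
and their proof gives the coefficient $\sqrt2/4$ on the right. More recently, Mondello and Tholozan \cite{MT} proved that Fuchsian manifolds minimize the total volume. We know of no later improvement of \eqref{eq:BST}. The purpose of this paper is to find its optimal form.

\subsection*{Volume and $L^1$-energies}

Our main result is the following.

\begin{thmx}\label{A}
There is a universal constant $\kappa$, with $3.82<\kappa<3.93$, such that for all $h,h'\in\mathcal T(S)$
\[
\frac14\En_2(h,h')-\frac{\sqrt2}{2}\pi\eul\le\Vol(\Co(M_{h,h'}))<\frac14\En_2(h,h')+\kappa\eul ,
\]
and such that neither additive constant can be improved, for any given $S$ and $h$.
\end{thmx}

The lower bound is that of \eqref{eq:BST}. In the upper bound both constants decrease, since $\pi^2/2=4.93\ldots$

It is natural to describe $\kappa$ in greater generality. We call a norm $N$ on linear maps between Euclidean planes \emph{admissible} if it is invariant under the isometries of the source and of the target, and $N(\diag(1,0))=1$. Let $\En_N(h,h')$ be the corresponding infimum of $\int_SN(df)\,dA_h$. We use the subscript $p$ when $N=\|\cdot\|_p$.

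Let $T\subset\Hyp$ be a closed ideal triangle, with its sides oriented so that $T$ lies on their left. For $x\in\partial T$, let $x^+$ be the terminal endpoint of the side through $x$. Let $b_q$ denote a Busemann function tending to $-\infty$ at $q\in\partial\Hyp$. We define
\begin{equation}\label{eq:cN}
c_N=\inf_g\left(\int_TN(dg)\,dA+\int_{\partial T}\big(b_{x^+}(g(x))-b_{x^+}(x)\big)\,ds\right),
\end{equation}
where $g$ ranges over the \emph{test maps}, namely the Lipschitz maps $T\to T$ equal to the identity outside a compact set.

\begin{thmx}\label{B}
For every admissible norm $N$ and all $h,h'\in\mathcal T(S)$,
\[
-\frac{\pi}{2}N(\Id)\eul\le\Vol(\Co(M_{h,h'}))-\frac14\En_N(h,h')<\left(\frac{5\pi^2}{12}-\frac{c_N}{2}\right)\eul .
\]
Equality holds on the left exactly when $h=h'$. For each $h$, the right-hand side is the supremum of the middle term over $h'$.
\end{thmx}

\begin{thmx}\label{C}
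For every admissible norm, $0\le c_N\le\frac{\pi}{6}N(\Id)$. Moreover
\[
c_1=\frac{\pi}{3},\qquad \frac{\pi}{12}\sqrt2\le c_2\le\frac{\pi}{12}\big(1+\zeta(3)\big).
\]
\end{thmx}

Theorem \ref{A} follows, with $\kappa=5\pi^2/12-c_2/2$. We do not have a closed formula for $c_2$. The $1$-Schatten energy $\En_1$ is realized by the minimal Lagrangian map (\cite{TV}, \cite[Section 4.2]{BST}). For this energy the optimal constant is $5\pi^2/12-\pi/6$, in place of the constant $\pi^2/2$ of \cite{BST}.

\subsection*{Earthquake laminations and earthquake rays}

By Thurston's theorem \cite{Th1}, $h'=E^\lambda(h)$ for a unique measured lamination $\lambda$, where $E^\lambda$ is the left earthquake. Reversing the orientation of $S$ turns each statement below into the same statement for right earthquakes. We prove Theorem \ref{B} by comparing both the volume and the energy with the length $\ell_\lambda(h)$.

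\begin{thmx}\label{D}
Each component of $M_{h,h'}\setminus\Co(M_{h,h'})$ has volume greater than $\frac{\pi^2}{12}\eul$. If $h'=E^\lambda(h)$, then
\[
\frac14\ell_\lambda(h)\le\Vol(\Co(M_{h,h'}))<\frac14\ell_\lambda(h)+\frac{5\pi^2}{12}\eul .
\]
\end{thmx}

\begin{thmx}\label{E}
If $h'=E^\lambda(h)$ and $N$ is admissible, then
\[
\ell_\lambda(h)+2c_N\eul\le\En_N(h,h')\le\ell_\lambda(h)+2\pi N(\Id)\eul .
\]
\end{thmx}

The lower bound for the volume of the core and the upper bound for the energy are due to \cite{BST}, the latter for $N=\|\cdot\|_2$. The other two bounds are new, and they become equalities in the same limit. A measured lamination is \emph{maximal} if all its complementary regions are ideal triangles. This holds for almost every lamination, with respect to Thurston's measure.

\begin{thmx}\label{F}
Let $h\in\mathcal T(S)$, let $\lambda$ be maximal and let $h_t=E^{t\lambda}(h)$. As $t\to+\infty$,
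\begin{align*}
\Vol(\Co(M_{h,h_t}))&=\frac t4\,\ell_\lambda(h)+\frac{5\pi^2}{12}\eul+o(1),\\
\En_N(h,h_t)&=t\,\ell_\lambda(h)+2c_N\eul+o(1).
\end{align*}
\end{thmx}

\subsection*{Thurston's distance}

Let $\dth(h,h')$ be the logarithm of the best Lipschitz constant of a map isotopic to the identity \cite{Th2}.

\begin{corx}\label{G}
For all $h,h'\in\mathcal T(S)$,
\[
\Vol(\Co(M_{h,h'}))<\frac{5\pi^2}{12}\eul+\frac32\eul\exp\big(\min\{\dth(h,h'),\dth(h',h)\}\big).
\]
\end{corx}

In \cite{BST} the coefficient $3/2$ is $\pi$, and the examples in \cite[Section 6.3]{BST} show that it cannot be smaller than $1.30$.

\subsection*{Techniques of the proofs}

To bound the energy of a map from below, we cut $S$ into ideal triangles and retract the image of each triangle onto its counterpart in the target. The retraction follows horocycles, as in Thurston's horocyclic foliation \cite{Th2}. With the appropriate choice of centers for these horocycles, the boundary terms in \eqref{eq:cN} add up to at most $-\ell_\lambda(h)$. For the volume, each ideal triangle in the boundary of the core carries a tetrahedron of volume $\pi^2/24$ outside the core. Along a maximal ray, no other volume survives in the relevant end.

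For the $1$-Schatten norm, the extremal in \eqref{eq:cN} is one of the minimal Lagrangian maps between ideal polygons studied by Tamburelli \cite{Tam}. Our calibration is a local form of the convexity of the Schatten energy \cite{BST,BMS}. The integral \eqref{eq:poho}, which produces the value $\pi/3$, is equivalent to the regularized area $7\pi/12$ of the null hexagon, computed by Alday and Maldacena \cite{AM}.

\subsection*{Organization of the paper}

Section \ref{s2} collects the background. Theorem \ref{D} is proved in Section \ref{s3}, and Theorem \ref{E} and Corollary \ref{G} in Section \ref{s4}. Section \ref{s5} contains the proofs of Theorems \ref{F} and \ref{B}, and Section \ref{s6} those of Theorems \ref{C} and \ref{A}.

\section{Preliminaries}\label{s2}

\subsection{Anti-de Sitter manifolds and earthquakes}\label{s21}

We work in the double cover $\mathrm{SL}(2,\R)$ of Anti-de Sitter space, inside the space of $2\times2$ matrices with the quadratic form $-\det$. We use the upper half-plane model of $\Hyp$. The references for this subsection are \cite{Mess} and \cite[Chapter 6 and Section 8.2.3]{BB}.

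Let $h'=E^\lambda(h)$, let $E:\Hyp\to\Hyp$ be the lifted earthquake map, and let $\phi$ be its boundary extension. The graph of $\phi$ is identified with the projective classes of the matrices with kernel $a$ and image $\phi(a)$, for $a\in\R\mathrm P^1$. The manifold $M=M_{h,h'}$ and its core are the quotients of the domain of dependence and of the convex hull of this curve. The two boundary components $\partial_\pm\Co(M)$ are acausal Cauchy surfaces. They are intrinsically hyperbolic and pleated along geodesic laminations. We choose the time orientation so that the future component $\partial_+\Co(M)$ is bent along $\lambda/2$, and we let $M_\pm$ be the component of $M\setminus\Co(M)$ adjacent to $\partial_\pm\Co(M)$. By \cite[Section 3]{BST},
\begin{equation}\label{eq:ends}
\Vol(\Co(M))+\Vol(M_-)=\frac14\ell_\lambda(h)+\frac{\pi^2}{2}\eul,\qquad \Vol(M_\pm)\le\frac{\pi^2}{2}\eul ,
\end{equation}
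and the last inequality is an equality exactly when $h=h'$.

In Section \ref{s5} we need the coordinates behind the first formula. Let $\mu_\lambda$ be the product of the transverse measure with arclength along the leaves, a measure of total mass $\ell_\lambda(h)$ on $(S,h)$. Suppose that $\lambda$ has no atoms. For $x\in\Hyp$, let $E_x$ be the isometry that agrees with $E$ on the stratum through $x$, and let $J_x$ be the rotation of order two about $x$. We lift both continuously to $\mathrm{SL}(2,\R)$, with $J_i=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. The future boundary of the convex hull consists of the points $E_xJ_x$, and
\[
p(x,\sigma)=E_x(\cos\sigma\,\Id+\sin\sigma\,J_x),\qquad 0<\sigma<\pi/2,
\]
is an equivariant parameterization of its past in the domain of dependence. Here $\sigma$ is the cosmological time, and the volume element is
\begin{equation}\label{eq:dvol}
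\Big(\sin^2\sigma\,dA+\frac12\sin\sigma\cos\sigma\,d\mu_\lambda\Big)\,d\sigma .
\end{equation}
Let $K$ be the closed convex cone over the convex hull that contains the points $E_xJ_x$. Let $\sigma_0(x)$ be the least $\sigma\in[0,\pi/2]$ with $p(x,\sigma)\in K$. Then $M_-$ is the region $\sigma<\sigma_0(x)$.

\subsection{Energies of Lipschitz maps}

An admissible norm satisfies $\|L\|_\infty\le N(L)\le\|L\|_1$ and $N(L'L)\le\|L'\|_\infty N(L)$. By smoothing, $\En_N$ is also the infimum of the energy over Lipschitz maps. It is continuous in $h'$, because nearby hyperbolic metrics are bi-Lipschitz with constant close to $1$.

Given Lipschitz maps $g_0,g_1$ from a domain to $\Hyp$ and a Lipschitz function $\vartheta$ with values in $[0,1]$, their \emph{interpolation} $g$ sends $x$ to the point at parameter $\vartheta(x)$ on the segment from $g_0(x)$ to $g_1(x)$. By convexity of the distance, almost everywhere
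\begin{equation}\label{eq:interp}
N(dg)\le2\max\{\Lip(g_0),\Lip(g_1)\}+d(g_0,g_1)\,|d\vartheta| .
\end{equation}

The following is a localized version of \cite[Lemma 5.1]{BST}, and uses the same construction.

\begin{lemma}\label{approx}
There are Lipschitz maps $f_k:(S,h)\to(S,E^\lambda(h))$, homotopic to the identity, such that for every closed set $Z\subset S$
\[
\limsup_k\int_ZN(df_k)\,dA\le N(\Id)\Area(Z)+\mu_\lambda(Z).
\]
If $\lambda$ has no atoms, their lifts converge to $E$ uniformly on compact sets.
\end{lemma}

\begin{proof}
Take weighted simple closed geodesics $\lambda_k\to\lambda$, so that $\mu_{\lambda_k}\to\mu_\lambda$ weakly, and embedded collars around them of width tending to $0$. In Fermi coordinates on the collar, replace the earthquake along $\lambda_k$ by $(r,s)\mapsto(r,s+\theta(r))$, where $\theta$ increases from $0$ to the weight. In orthonormal frames the differential is the identity plus a map of rank one, so its $N$-norm is at most $N(\Id)+\theta'(r)\cosh r$. The measures $\theta'(r)\cosh r\,dA$ converge weakly to $\mu_\lambda$.

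Now compose with diffeomorphisms $(S,E^{\lambda_k}(h))\to(S,E^\lambda(h))$ whose lifts tend to the identity and whose Lipschitz constants tend to $1$. The last assertion follows from the continuous dependence of the earthquake cocycle on the measure \cite{EM}.
\end{proof}

\section{Volume of the complement of the convex core}\label{s3}

In this section we find a definite amount of volume in each end of $M$. Let $\Delta$ be an ideal triangle in a spacelike plane with unit normal $n$. In the coordinates $(x,t)\mapsto\cos t\,x+\sin t\,n$, the metric is $-dt^2+\cos^2t\,g_{\Hyp}$. The causal curves from $(x,t)$ therefore reach the plane in the disc about $x$ of radius $\operatorname{artanh}(\sin t)$. So the Cauchy development of $\inte\Delta$ on the side of $n$ is
\[
\Pi(\Delta)=\{(x,t):\ x\in\inte\Delta,\ 0<t<\pi/2,\ \sin t<\tanh d(x,\partial\Delta)\}.
\]
If $\nu_1,\nu_2,\nu_3$ are the outward unit normals of the sides, this set is defined by the linear inequalities $\langle\cdot,n\rangle<0$ and $\langle\cdot,\nu_j-n\rangle<0$. The inradius of $\Delta$ is $\operatorname{artanh}(1/2)$. Thus $\Pi(\Delta)$ is the open tetrahedron with base $\Delta$ whose apex lies at distance $\pi/6$ on the normal through the center.

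\begin{lemma}\label{tetra}
$\Vol(\Pi(\Delta))=\pi^2/24$.
\end{lemma}

\begin{proof}
In Fermi coordinates $(r,s)$ about a side, one sixth of $\Delta$ is given by $s>0$ and $0<\tanh r<e^{-s}/2$. Put $\tanh r=\sin\tau$. Then $dA=ds\,d\tau/\cos^2\tau$, and the height of $\Pi(\Delta)$ over the point is $\tau$. Since $\int_0^\tau\cos^2t\,dt=\frac12\cos^2\tau\,(\tau\tan\tau)'$, integration by parts gives
\[
\Vol(\Pi(\Delta))=-3\int_0^{\pi/6}\log(2\sin\tau)\,(\tau\tan\tau)'\,d\tau=3\int_0^{\pi/6}\tau\,d\tau=\frac{\pi^2}{24}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Extend the bending lamination of $\partial_+\Co(M)$ to a geodesic lamination whose complement consists of $2\eul$ ideal triangles. For every lift $\Delta$ of one of them, the future tetrahedron $\Pi(\Delta)$ lies in the universal cover of $M_+$. Every past-inextensible timelike curve from a point of $\Pi(\Delta)$ meets the lift of $\partial_+\Co(M)$ exactly once, and does so in $\inte\Delta$.

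Hence the tetrahedra are pairwise disjoint. They also miss the chronological future of any point of the lamination, which is a nonempty open set. By Lemma \ref{tetra}, $\Vol(M_+)>\frac{\pi^2}{12}\eul$. The same argument applies to $M_-$, and \eqref{eq:ends} gives the bounds for the core.
\end{proof}

\section{$L^1$-energy and length of earthquake laminations}\label{s4}

In this section we reduce the lower bound for the energy to the problem \eqref{eq:cN} on a single triangle.

\subsection{The functional on an ideal triangle}

For a locally Lipschitz map $g:T\to T$ and a compact set $Z\subset T$, put
\[
B(g;Z)=\int_{Z\cap\partial T}\big(b_{x^+}(g(x))-b_{x^+}(x)\big)ds,\qquad I_N(g;Z)=\int_ZN(dg)\,dA+B(g;Z).
\]
For a test map we write $B(g)$ and $I_N(g)$ for the integrals over all of $T$. We normalize the Busemann function of each vertex to vanish at the midpoints of the two adjacent sides. Then $b_q+b_{q'}\ge0$ for distinct vertices, with equality on the side joining them. The three \emph{spikes} $T\cap\{b_q\le0\}$ have area $1$ each, have disjoint interiors, and cover $\partial T$.

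\begin{lemma}\label{spikes}
Let $Z$ be obtained from $T$ by cutting each spike along a horocycle, and let $Z'$ be the part of $Z$ in the spikes. Then $B(g;Z)\ge-\int_{Z'}\|dg\|_\infty\,dA$. In particular $c_N\ge0$.
\end{lemma}

\begin{proof}
Let $x,y$ be the endpoints of a horocyclic arc across the spike at $q$, with $x^+=q$ and $y^+=q'$. We have $b_q(x)=b_q(y)=-b_{q'}(y)$. So the integrands at $x$ and $y$ add up to
\[
b_q(g(x))+b_{q'}(g(y))\ge-d(g(x),g(y)).
\]
This distance is at most the integral of $\|dg\|_\infty$ along the arc. Now integrate over the arcs.
\end{proof}

\begin{lemma}\label{trunc}
Let $\rho:T\to\R$ be $1$-Lipschitz with compact sublevel sets. Put $Z=\{\rho\le0\}$ and $a=\liminf_{\epsilon\to0}\epsilon^{-1}\Area\{0<\rho<\epsilon\}$, and assume $a<\infty$. For every locally Lipschitz $g:T\to T$,
\[
c_N\le I_N(g;Z)+a\max_{x\in Z}d(x,g(x)).
\]
\end{lemma}

\begin{proof}
Interpolate between $g$ and the identity, with $\vartheta=\rho/\epsilon$ on $\{0<\rho<\epsilon\}$. The result is a test map. The area of this set and the length of its intersection with $\partial T$ tend to $0$ with $\epsilon$, so the claim follows from \eqref{eq:interp}.
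\end{proof}

\subsection{Horocyclic retractions}

Let $l$ be an oriented geodesic from $l^-$ to $l^+$. Define $r_l:\Hyp\to l$ by projecting the half-plane on the left of $l$ along the horocycles centered at $l^+$, and the half-plane on the right along those centered at $l^-$. This map is $1$-Lipschitz, and it does not change when the orientation of $l$ is reversed. For $x\in l$ and $y\in\Hyp$ let
\[
\psi_l(x,y)=b_{l^+}(r_l(y))-b_{l^+}(x).
\]
If $\bar l$ is $l$ with the opposite orientation, and $A_l^\tau$ is the forward translation of length $\tau$ along $l$, then
\begin{equation}\label{eq:psi}
\psi_{\bar l}=-\psi_l,\qquad \psi_l(x,A_l^\tau y)=\psi_l(x,y)-\tau .
\end{equation}

For an ideal triangle $T$, let $r_T:\Hyp\to T$ be the identity on $T$, and $r_l$ on the half-plane beyond each side $l$. It is $1$-Lipschitz. For a side $l$ with its boundary orientation,
\begin{equation}\label{eq:retr}
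b_{l^+}(r_T(y))-b_{l^+}(x)\le\psi_l(x,y)\qquad(x\in l,\ y\in\Hyp).
\end{equation}
Indeed, this is an equality if $y$ is on the right of $l$. If $y$ is on the left, it says that $b_{l^+}(r_T(y))\le b_{l^+}(y)$, which holds because $r_T$ is $1$-Lipschitz and fixes $l$ pointwise.

\subsection{The lower bound for the energy}

Suppose that $\lambda$ is a simple closed geodesic $\gamma$, of length $L$ and weight $\tau$. Let $\Sigma$ be the compact surface obtained by cutting $S$ along $\gamma$. Decompose its interior into $2\eul$ ideal triangles $T_j$, all of whose spikes spiral towards $\partial\Sigma$. We identify each $T_j$ with one of its lifts.

We truncate the triangles as follows. Lift a component of $\partial\Sigma$ to the imaginary axis. Up to a reflection, the spikes spiralling to it lift to vertical strips $x_k\le\operatorname{Re}z\le x_{k+1}$, where $x_k>0$ and $x_{k+n}=e^Lx_k$ for some $n\geq1$. Cut the strips with $0\le k<n$ at a large height $\operatorname{Im}z=Y$. Doing this at both components of $\partial\Sigma$ gives compact sets $T_j^Y\subset T_j$.

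\begin{prop}\label{key}
Let $f:(S,h)\to(S,E^\lambda(h))$ be Lipschitz and homotopic to the identity. There are maps $g_j:T_j\to T_j$ at bounded distance from the identity, each the composition of a lift of $f$ with a $1$-Lipschitz map of the target, such that
\[
\limsup_{Y\to\infty}\sum_jB(g_j;T_j^Y)\le-\ell_\lambda(h).
\]
\end{prop}

\begin{proof}
Let $\tilde f$ be the equivariant lift of $f$. For each component $P$ of the complement of the lifts of $\gamma$, let $E_P$ be the isometry that agrees with the earthquake on $P$, and put $f_P=E_P^{-1}\circ\tilde f$. We have $f_{\alpha P}\circ\alpha=\alpha\circ f_P$ for every deck transformation $\alpha$. By compactness, $d(x,f_P(x))$ is bounded for $x\in\overline P$. For $T_j\subset P$ we set $g_j=r_{T_j}\circ f_P$, which is again at bounded distance from the identity.

For a unit vector $v$ at $x\in\overline P$, tangent to the oriented geodesic $l$, let $\Psi(v)=\psi_l(x,f_P(x))$. This defines a continuous function on the unit tangent bundle of $\Sigma$, with $\Psi(-v)=-\Psi(v)$. We integrate $\Psi$ over oriented curves by evaluating it on their unit tangents. By \eqref{eq:retr},
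\[
\sum_jB(g_j;T_j^Y)\le\sum_j\int_{T_j^Y\cap\partial T_j}\Psi\,ds .
\]
Each edge of the triangulation occurs twice on the right, with opposite orientations. Everything cancels except one segment for each component of $\partial\Sigma$, namely $\operatorname{Re}z=x_0$, $e^{-L}Y\le\operatorname{Im}z\le Y$. This segment has length $L$, and its triangle lies on the side away from the axis. As $Y\to\infty$, it converges in $\Sigma$ to the boundary component, with the boundary orientation. So the right-hand side tends to $\int_{\partial\Sigma}\Psi\,ds$.

Finally, let $P$ and $Q$ lie on the left and on the right of a lift $l$ of $\gamma$. By the definition of a left earthquake, $E_P^{-1}E_Q=A_l^\tau$, so that $f_P=A_l^\tau\circ f_Q$. By \eqref{eq:psi},
\[
\psi_l(x,f_P(x))+\psi_{\bar l}(x,f_Q(x))=-\tau\qquad(x\in l).
\]
Therefore $\int_{\partial\Sigma}\Psi\,ds=-\tau L=-\ell_\lambda(h)$.
\end{proof}

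\begin{proof}[Proof of Theorem \ref{E}]
The upper bound is Lemma \ref{approx} with $Z=S$. Both sides of the lower bound are continuous in $\lambda$, so by density we may assume that $\lambda$ is a weighted simple closed geodesic. Given $f$, the maps of Proposition \ref{key} satisfy $N(dg_j)\le N(df)$. Apply Lemma \ref{trunc} with $\rho=d(\cdot,T_j^Y)$. The constant $a$ is then the total length of the three cutting arcs, which tends to $0$ as $Y\to\infty$. Summing over $j$,
\[
2\eul\,c_N\le\int_SN(df)\,dA-\ell_\lambda(h).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{G}]
By Lemma \ref{spikes}, $B(g_j;T_j^Y)\ge-3\Lip(f)$. Proposition \ref{key} and density then give $\ell_\lambda(h)\le6\eul\exp\dth(h,h')$ for every $\lambda$. We conclude by Theorem \ref{D}, and by the fact that the cores of $M_{h,h'}$ and $M_{h',h}$ are isometric.
\end{proof}

\section{Asymptotics along earthquake rays}\label{s5}

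In this section we show that the new bounds are optimal. We fix $h$ and a maximal measured lamination $\lambda$. It has no atoms and no isolated leaves. The objects $E_x$, $\phi$, $K$ and $\sigma_0$ of Section \ref{s21} now refer to $t\lambda$, and \emph{mass} means transverse measure for $t\lambda$.

\subsection{Neighborhoods of the complementary triangles}

Fix $R>1$ and $W>0$. Let $T\subset\Hyp$ be a complementary triangle, with center $o$ and sides $e_1,e_2,e_3$, and let $D$ be the closed disc of radius $R$ about $o$. When working near $T$, we normalize the earthquake so that $E_x=\Id$ on $T$.

Follow the outward perpendicular from the midpoint of $e_j$ until the mass crossed first equals $W$, and let $l_j$ be the leaf reached. Every initial segment has positive $\lambda$-measure, so $l_j\to e_j$ as $t\to\infty$. Let $U_t(T)$ be the closed convex part of $D$ that is bounded by $l_1,l_2,l_3$ and contains $o$. As $t\to\infty$, the following hold.
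\begin{enumerate}
\item The sets $U_t(T)$ decrease to $T\cap D$. For large $t$ they project to $2\eul$ disjoint embedded discs in $S$, whose union we denote by $U_t$.
\item $\mu_{t\lambda}(\inte U_t(T))\to W\cdot\mathrm{length}(D\cap\partial T)$.
\item Suppose that $x_t\in U_t(T)$ lies beyond $e_j$. Along a subsequence, $E_{x_t}\to A_{e_j}^{\tau}$ for some $\tau\in[0,W]$. If $x_t\in l_j$, then $\tau=W$.
\end{enumerate}
For (1), distinct closed complementary triangles are disjoint, since no leaf is isolated. For (2) and (3), when $t$ is large the leaves meeting $D$ between $e_j$ and $l_j$ separate these two geodesics. They have total mass $W$ and converge uniformly to $e_j$, and $E_{x_t}$ is a limit of products of translations along them.

\subsection{The energy}

\begin{prop}\label{asyE}
$\limsup_{t\to\infty}\big(\En_N(h,h_t)-t\ell_\lambda(h)\big)\le2c_N\eul$.
\end{prop}

\begin{proof}
Take a test map $g$. Extend it to a Lipschitz map of $\Hyp$ equal to the identity outside a compact set, and choose $R$ so that $\inte D$ contains this set. Transport $g$ equivariantly to all complementary triangles, by orientation-preserving isometries.

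For large $t$, let $f_k$ be the maps given by Lemma \ref{approx} for $t\lambda$. Replace $f_k$ by $g$ on each $U_t(T)$, interpolating on the $\epsilon$-neighborhood with $\vartheta=d(\cdot,U_t(T))/\epsilon$. Let $\epsilon\to0$, using \eqref{eq:interp}, and then let $k\to\infty$. This gives
\begin{align*}
\En_N(h,h_t)\le{}&N(\Id)\Area(S\setminus U_t)+t\ell_\lambda(h)-\mu_{t\lambda}(\inte U_t)\\
&+\sum_T\left(\int_{U_t(T)}N(dg)\,dA+\int_{\partial U_t(T)}d(g(x),E_xx)\,ds\right),
\end{align*}
where the sum is over one lift of each triangle. On $\partial U_t(T)\cap\partial D$, the last integrand is bounded and vanishes outside arcs of length tending to $0$. By (1)--(3), the upper limit in the statement is therefore at most
\[
2\eul\left(\int_TN(dg)\,dA+\sum_{j=1}^3\int_{e_j\cap D}\big(d(g(x),A_{e_j}^Wx)-W\big)\,ds\right).
\]
As $W\to\infty$, the last integrand converges boundedly to $b_{x^+}(g(x))-b_{x^+}(x)$. So the upper limit is at most $2\eul\,I_N(g)$, for every test map $g$.
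\end{proof}

\subsection{The volume}

For $0<\delta<1/2$, we call a point $x$ of the lamination \emph{$\delta$-good on a given side} if the leaves on that side which pass at distance less than $\delta/4$ from $x$ have mass at least $8\log(1/\delta)$. We call it \emph{$\delta$-bad} if this fails on at least one side.

\begin{lemma}\label{push}
Normalize so that $x=i$, the leaf through $x$ is the imaginary axis, and $E_x=\Id$. If $x$ is $\delta$-good on the side $\operatorname{Re}z>0$, then $K$ contains
\[
X_a=\begin{pmatrix}1&-a\\a&-a^2\end{pmatrix}
\]
for some $a\in(0,\delta]$. If $x$ is $\delta$-good on both sides, then $\sigma_0(x)\le2\delta$.
\end{lemma}

\begin{proof}
The cone $K$ is generated by the matrices $\left(\begin{smallmatrix}\phi(a)&-a\phi(a)\\1&-a\end{smallmatrix}\right)$, for $a\in\R$. A geodesic with endpoints $0\le p<q\le\infty$ lies at a distance $d$ from $i$ such that $\sinh d=(1+pq)/(q-p)\ge p+1/q$. So the leaves in the hypothesis have $p\le\delta/2$ and $q\ge2/\delta$.

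The unit translation field along such a leaf is $\frac{(a-p)(q-a)}{q-p}\,\partial_a$, which increases $\log a$ at rate at least $1/4$ on $[\delta,1/\delta]$. All other leaves separating $x$ from $\delta$ also move this point in the positive direction. Hence $\phi(\delta)\ge1/\delta$. As $\phi(0)=0$, there is $a\in(0,\delta]$ with $\phi(a)=1/a$, and then $X_a\in K$.

If $x$ is also good on the other side, then $J_iX_bJ_i^{-1}\in K$ for some $b\in(0,\delta]$. Therefore $K$ contains
\[
(1+b^2)X_a+(1+a^2)J_iX_bJ_i^{-1}=(1+ab)\big((1-ab)\Id+(a+b)J_i\big).
\]
This shows that $\sigma_0(x)\le\arctan a+\arctan b\le2\delta$.
\end{proof}

For $Z\subset S$, let $M_-(Z)$ be the part of $M_-$ formed by the points $p(x,\sigma)$ with $x$ over $Z$. We treat $U_t$ and its complement separately.

\begin{lemma}\label{near}
For all $R$ and $W$, $\ \limsup_{t\to\infty}\Vol(M_-(U_t))\le\frac{\pi^2}{12}\eul$.
\end{lemma}

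\begin{proof}
Fix $T$, and identify $\Hyp$ with the spacelike plane $\{J_x\}$. The outward unit normals of the sides of $T$ are $\nu_j=(J_o+2u_j)/\sqrt3$, where $u_1,u_2,u_3$ are unit tangent vectors at $J_o$ with sum zero. In the Klein model the $\nu_j$ are the vertices of a triangle circumscribed about the disc. So every $J_y$ can be written as $\sum a_j\nu_j$ with all $a_j>0$.

The null vectors $v_j=\Id+\nu_j$ are the vertices of a spacelike ideal triangle with center $\cos\frac\pi6\,\Id+\sin\frac\pi6\,J_o$. The point $\Id$ lies at distance $\pi/6$ on the normal through this center. By Lemma \ref{tetra}, the closed tetrahedron $\Theta$ spanned by $\Id,v_1,v_2,v_3$ has volume $\pi^2/24$.

For every $\delta$, the midpoint of $e_j$ is $\delta$-good on the outer side once $t$ is large. In the normalization of Lemma \ref{push}, $\nu_j=\diag(1,-1)$ and $v_j=2X_0$. Thus each $v_j$ is a limit, as $t\to\infty$, of vectors of $K$.

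The points $p(x,\sigma)$ with $x\in U_t(T)$ and $\sigma<\sigma_0(x)$ stay in a fixed compact set. Let $p$ be a limit of such points $p_t$, along a sequence $t\to\infty$. Since
\[
A_{e_j}^{2\theta}=\cosh\theta\,\Id+\sinh\theta\,\nu_j=e^{-\theta}\Id+\sinh\theta\,v_j ,
\]
and left multiplication by this matrix preserves $\{J_x:x\in e_j\}$, property (3) gives
\[
p=\cos\sigma\,(e^{-\theta}\Id+\sinh\theta\,v_j)+\sin\sigma\,J_y
\]
for some $j$, $\theta\ge0$, $\sigma\in[0,\pi/2]$ and $y\in T$. Write $J_y=\sum a_kv_k-(\sum a_k)\Id$. Then $p=\alpha\Id+\sum\alpha_kv_k$, where $\alpha_k\ge a_k\sin\sigma$ and $\alpha=e^{-\theta}\cos\sigma-\sin\sigma\sum a_k$.

Suppose that $\alpha<0$ and $\sigma<\pi/2$. Then $s=-\alpha/\sum a_k$ lies in $(0,\sin\sigma)$, and
\[
p=sJ_y+\sum(\alpha_k-sa_k)v_k
\]
has positive coordinates in the basis $J_y,v_1,v_2,v_3$. Now $J_y\in K$, and the $v_k$ are limits of vectors of $K$. It follows that $p_t\in K$ for large $t$, a contradiction.

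So every such limit $p$ lies in $\Theta$ or in the plane $\{J_x\}$, which has volume zero. The upper limit of the volume over $U_t(T)$ is therefore at most $\pi^2/24$.
\end{proof}

\begin{lemma}\label{bad}
Let $\mathcal B_\delta\subset S$ be the set of $\delta$-bad points.
\begin{itemize}
\item[(a)] $\mu_{t\lambda}(\mathcal B_\delta)\le C\delta^{-1}\log(1/\delta)$, where $C$ depends only on $h$.
\item[(b)] Fix $\delta$ and let $W=8\log(1/\delta)$. If $R$ is large enough, then $\mathcal B_\delta\subset U_t$ for all large $t$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Cover a fundamental domain by $O(\delta^{-2})$ discs of diameter $\delta/4$. Each is smaller than the disc inscribed in an ideal triangle, so the leaves meeting it are linearly ordered. If a leaf has a bad point in the disc, then the leaves before it or the leaves after it have mass less than $8\log(1/\delta)$. Such leaves therefore have total mass at most $16\log(1/\delta)$, and each has length at most $\delta/4$ in the disc.

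(b) Let $x_k$ be $\delta$-bad for $t_k\to\infty$. After applying deck transformations and passing to a subsequence, $x_k\to x$ in $\Hyp$ and the bad sides converge. The open half-disc of radius $\delta/4$ about $x$, on the limiting side, meets no leaf. Otherwise the masses on the bad side of $x_k$ would tend to infinity.

So this half-disc lies in a complementary triangle $T$, and $x$ lies on a side $e_j$. Since the spikes of $T$ become arbitrarily thin, $d(x,o)\le R-1$ if $R$ is large in terms of $\delta$. For large $k$, the leaves separating $x_k$ from $T$ lie on the bad side and pass within $\delta/4$ of $x_k$, so their mass is less than $W$. Thus $x_k$ is not beyond $l_j$, and $x_k\in U_{t_k}(T)$. As the sequence was arbitrary, (b) follows.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem \ref{F}]
The expansion of the energy follows from Theorem \ref{E} and Proposition \ref{asyE}. For the volume, take $\delta,W,R$ as in Lemma \ref{bad}(b), and let $t$ be large. By Lemma \ref{push}, $\sigma_0\le2\delta$ on the part of the lamination outside $U_t$. By the same lemma, the points of the lamination where $\sigma_0>2s$ belong to $\mathcal B_s$. Hence \eqref{eq:dvol} and Lemma \ref{bad}(a) give
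\begin{align*}
\Vol(M_-(S\setminus U_t))&\le\frac\pi4\Area(S\setminus U_t)+\int_{S\setminus U_t}\Big(\frac{\sigma_0}{2}\Big)^2d\mu_{t\lambda}\\
&\le\frac\pi4\Area(S\setminus U_t)+2C\int_0^\delta\log(1/s)\,ds .
\end{align*}
The complementary triangles have full area. So this bound tends to $0$ if we let $t\to\infty$, then $R\to\infty$, and then $\delta\to0$. Together with Lemma \ref{near} and Theorem \ref{D}, this proves that $\Vol(M_-)\to\frac{\pi^2}{12}\eul$. We conclude by \eqref{eq:ends}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The inequalities follow from Theorems \ref{D} and \ref{E}, and the value of the supremum from Theorem \ref{F}. Equality on the left forces $\Vol(\Co(M))=\ell_\lambda(h)/4$, hence $h=h'$ by \eqref{eq:ends}. Conversely, if $h=h'$, the identity minimizes the $1$-Schatten energy \cite[Section 4.2]{BST}. Averaging $\diag(a,b)$ and $\diag(b,a)$ shows that $N\ge\frac12N(\Id)\|\cdot\|_1$. Therefore $\En_N(h,h)=2\pi N(\Id)\eul$, and equality holds.
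\end{proof}

\section{The constant of the ideal triangle}\label{s6}

In this section we estimate $c_N$, using a minimal Lagrangian map of $\inte T$ that sends each side to its terminal vertex.

\subsection{The model map}

Divide $\mathbb C$ into six sectors by the rays $\arg z\in\frac\pi3\mathbb Z$. On each sector use the coordinates $\xi=|\operatorname{Re}\frac23z^{3/2}|$ and $\eta=|\operatorname{Im}\frac23z^{3/2}|$, which identify it with a quadrant, and put $r=\sqrt{\xi^2+\eta^2}$.

We use the following known facts (\cite{WA,HTTW}; see also \cite[Section 3.2]{Tam}). There is an orientation-preserving harmonic diffeomorphism $\mathbb C\to\inte T$ with Hopf differential $\frac14z\,dz^2$, which pulls the hyperbolic metric back to
\begin{equation}\label{eq:metric}
\cosh^2w\,d\xi^2+\sinh^2w\,d\eta^2 .
\end{equation}
The function $w$ is positive, it decays exponentially in $r$, and $w+\frac12\log|z|$ is smooth on $\mathbb C$. By uniqueness of the solution of the Bochner equation, $w$ depends only on $r$, and
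\begin{equation}\label{eq:ode}
(rw')'=r\sinh w\cosh w,\qquad \lim_{r\to0}rw'=-\tfrac13 .
\end{equation}

It follows that $w$ is decreasing and convex, so $w'$ also decays exponentially. Equation \eqref{eq:ode} gives $((rw')^2)'=r^2(\sinh^2w)'$. Integrating by parts, $\int_0^\infty r\sinh^2w\,dr=1/18$. The total angle of the six quadrants is $3\pi$, so
\begin{equation}\label{eq:poho}
\int_{\mathbb C}\sinh^2w\,d\xi\,d\eta=\frac\pi6 .
\end{equation}

We regard $(\xi,\eta)$ as coordinates on $\inte T$. The symmetries of $z\,dz^2$ act as the symmetries of $T$. The rays $\eta=0$ have infinite length, so they join the center to the vertices. The rays $\xi=0$ have finite length, so they join it to the midpoints of the sides. As $\eta\to\infty$, the point $(\xi,\eta)$ converges exponentially fast, uniformly in $\xi$, to a point $(\xi,\infty)\in\partial T$. The curves $\eta=\mathrm{const}$ have speed $\cosh w\to1$ and geodesic curvature $|\partial_\eta w|/\cosh w\to0$. Hence $(\xi,\infty)$ is at distance $\xi$ from the midpoint of its side. In particular, $\xi$ extends to a proper $1$-Lipschitz function on $T$.

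Let $m:\inte T\to\inte T$ correspond to $z\mapsto e^{i\pi/3}z$. It sends the point $(\xi,\eta)$ of a sector to the point $(\eta,\xi)$ of the next one. So it pulls the metric back to $\sinh^2w\,d\xi^2+\cosh^2w\,d\eta^2$, and
\begin{equation}\label{eq:dm}
N(dm)\,dA=N\big(\diag(\sinh^2w,\cosh^2w)\big)\,d\xi\,d\eta .
\end{equation}
The orthonormal coordinate frames of the two metrics have the same connection form, namely $\partial_\xi w\,d\eta-\partial_\eta w\,d\xi$. Therefore the isometric factor $P$ in the polar decomposition of $dm$ is parallel.

We write $\epsilon_R$ for any quantity that is exponentially small in $R$. On the two sectors adjacent to a side, let $b$ be the normalized Busemann function of the terminal vertex of that side. The map $m$ sends these sectors to the two sectors adjacent to that vertex, where $b(\eta,\infty)=-\eta$. By \eqref{eq:metric}, uniformly in $\xi$,
\begin{equation}\label{eq:bm}
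b(m(\xi,\eta))=-\eta+\epsilon_R\qquad\text{for }\eta\ge R.
\end{equation}
Note also that $b_{x^+}(x)$ has integral zero over $\partial T\cap\{\xi\le R\}$.

\begin{prop}\label{upper}
$c_N\le\int_{\mathbb C}\big(N(\diag(\sinh^2w,\cosh^2w))-1\big)\,d\xi\,d\eta$.
\end{prop}

\begin{proof}
Apply Lemma \ref{trunc} to $g(\xi,\eta)=m(\xi,\min\{\eta,R\})$ and $\rho=\xi-R$. Here $a=\epsilon_R$ and the displacement on $Z$ is $O(R)$. By \eqref{eq:bm}, $B(g;Z)=-6R^2+\epsilon_R$. The region $\eta\ge R$ has energy $\epsilon_R$. The rest of $Z$ consists of six squares, of total flat area $6R^2$, on which $g=m$. Use \eqref{eq:dm} and let $R\to\infty$.
\end{proof}

\subsection{A calibration}

For $k\ge1$, let $\varphi_k$ be the diffeomorphism of $\inte T$ given in each sector by $(\xi,\eta)\mapsto(k\xi,k\eta)$.

\begin{prop}\label{calib}
For every test map $g$ and every $k\ge1$, the map $\hat g=g\circ\varphi_k^{-1}$ satisfies
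\[
\int_T\|d\hat g\|_1\,dA+kB(g)\ge\frac\pi3 .
\]
\end{prop}

\begin{proof}
Let $V=\exp_m^{-1}\hat g$, and consider the locally Lipschitz vector field $X=P^{-1}V$ on $\inte T$. At a point of differentiability, put $d=|V|$ and choose an orthonormal basis $v_1,v_2$ with $V=d\,Pv_1$. Write $m_{jj}=\langle dm(v_j),Pv_j\rangle>0$. Define $g_{jj}$ in the same way from $d\hat g$, after parallel transport along the segment from $\hat g$ to $m$. Since $P$ is parallel, the formula for Jacobi fields in $\Hyp$ gives
\begin{equation}\label{eq:div}
\operatorname{div}X=g_{11}-m_{11}+\frac{d}{\sinh d}\,g_{22}-(d\coth d)\,m_{22}\le\|d\hat g\|_1-\|dm\|_1 .
\end{equation}

We integrate over $\Omega=\{\xi\le R,\ \eta\le R'\}$, for a suitable $R'\in[R,R+1]$. By \eqref{eq:poho} and \eqref{eq:dm},
\[
\int_\Omega\|dm\|_1\,dA=6RR'+\frac\pi3+o(1).
\]
On $\partial\Omega$ we have $|V|=O(R)$, so the flux of $X$ through the arcs $\xi=R$ is $\epsilon_R$.

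On the arcs $\eta=R'$, the outward unit normal is $\nu=\partial_\eta/\sinh w$. With $\nabla b$ evaluated at $m$, we have
\[
\tfrac12|P\nu+\nabla b|^2\le\cosh w\,\big(1+\langle P\nu,\nabla b\rangle\big)=\cosh w+\partial_\eta(b\circ m).
\]
By \eqref{eq:bm}, the integral of the right-hand side over $R\le\eta\le R+1$ is $\epsilon_R$. We can therefore choose $R'$ so that the integral of $|P\nu+\nabla b|$ over the arcs $\eta=R'$ of $\partial\Omega$ is $\epsilon_R$. Convexity of $b$ gives $-\langle V,\nabla b\rangle\ge b(m)-b(\hat g)$. Hence the flux through these arcs is at least
\[
\sum_{\text{sectors}}\int_0^R\big(-R'-b(g(\xi/k,\infty))\big)\,d\xi+\epsilon_R=-6RR'-kB(g)+\epsilon_R
\]
for large $R$. Apply the divergence theorem to \eqref{eq:div} and let $R\to\infty$.
\end{proof}

To pass to the norm $\|\cdot\|_2$, we need one more property of $w$.

\begin{lemma}\label{mono}
Let $F=\log\coth w$. The function $F^3/r^2$ is nondecreasing, and it is at least $27/4$.
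\end{lemma}

\begin{proof}
Let a dot denote $r\frac{d}{dr}$. By \eqref{eq:ode}, $\dot F=-2\dot w\sinh F>0$ and $\ddot F=\dot F^2\coth F-r^2$. So $G=\log F-\frac23\log r$ satisfies
\[
\ddot G=F^2\Big(\big(\dot G+\tfrac23\big)^2q(F)-e^{-3G}\Big),\qquad q(F)=\frac{F\coth F-1}{F^2}=\sum_{n\ge1}\frac{2}{F^2+n^2\pi^2}.
\]
The function $q$ is decreasing, with $q(0)=1/3$. Moreover $F\to0$ and $\dot G\to0$ as $r\to0$, and $G\to+\infty$ as $r\to\infty$.

Suppose that $\dot G<0$ on a maximal interval $(r_1,r_2)$. Then $0\le r_1<r_2<\infty$, and $\dot G\to0$ at both ends. The function $\frac49q(F)-e^{-3G}$ is strictly decreasing on the interval. It is nonnegative at $r_2$, because $\ddot G(r_2)\ge0$. So it has a positive limit at $r_1$. Then $\ddot G>0$, and hence $\dot G>0$, just after $r_1$, which is a contradiction. Thus $e^{3G}=F^3/r^2$ is nondecreasing.

If its limit at $0$ were less than $27/4$, we would have $\ddot G<0$, and hence $\dot G<0$, near $0$. This has just been excluded.
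\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem \ref{C}]
Lemma \ref{spikes} gives $c_N\ge0$. The integrand in Proposition \ref{upper} is at most $N(\Id)\sinh^2w$, so $c_N\le\frac\pi6N(\Id)$ by \eqref{eq:poho}. Proposition \ref{calib} with $k=1$ then shows that $c_1=\pi/3$.

For $N=\|\cdot\|_2$, the same integrand is at most
\[
\sinh^2w+\frac{\sinh^4w}{2\cosh^2w}=\sinh^2w+\frac12\sum_{n\ge2}e^{-2nF}.
\]
By Lemma \ref{mono}, $F\ge y:=(27r^2/4)^{1/3}$. Since $3\pi r\,dr=\frac{2\pi}{3}y^2dy$,
\[
c_2\le\frac\pi6+\frac\pi3\sum_{n\ge2}\int_0^\infty y^2e^{-2ny}\,dy=\frac{\pi}{12}\big(1+\zeta(3)\big).
\]

For the lower bound, take $k=2\sqrt2$ and write $\hat w(r)=w(kr)$. Lemma \ref{mono} gives $F(kr)\ge2F(r)$. In terms of $s=\tanh^2w$ and $\hat s=\tanh^2\hat w$, this says that $\hat s\le s^2$. Consequently
\[
\frac{\|d\varphi_k\|_2^2}{k^2}=\frac{\cosh^2\hat w}{\cosh^2w}+\frac{\sinh^2\hat w}{\sinh^2w}=\frac{(1-s)(1+\hat s/s)}{1-\hat s}\le1 .
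\]
A $2\times2$ matrix and its adjugate have the same singular values, and $\|LL'\|_1\le\|L\|_2\|L'\|_2$. Changing variables, we get for every test map $g$
\[
\int_T\|d\hat g\|_1\,dA=\int_T\|dg\circ\operatorname{adj}(d\varphi_k)\|_1\,dA\le k\int_T\|dg\|_2\,dA .
\]
Proposition \ref{calib} now gives $I_2(g)\ge\pi/(3k)=\sqrt2\,\pi/12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Apply Theorem \ref{B} with $N=\|\cdot\|_2$, and put $\kappa=5\pi^2/12-c_2/2$. Theorem \ref{C} gives $0.370<c_2<0.577$, and so $3.82<\kappa<3.93$.
\end{proof}

\end{document}
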